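\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\title[Phase retrieval from a separated set]{An elementary proof of phase retrieval\\ from a separated set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Dios Pont, Greilhuber, Liehr and Taylor recently showed that, if the window is a Gaussian times a nonzero polynomial, then every $f\in L^2(\R^d)$ can be recovered up to phase from the modulus of its short-time Fourier transform on a suitable $10^{-7}\sqrt d$-separated set. We give a short, self-contained proof. It uses the trace of an orthogonal projection, Lagrange interpolation in one variable, and Cauchy's estimate. The resulting set is $10^{-5}\sqrt d$-separated and serves all such windows at once.
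\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A phase retrieval problem asks whether a function from a given class is determined, up to a unimodular constant, by its modulus. Such problems come from diffraction imaging, where detectors record intensities only; see the survey \cite{GKR}. A detector also has finite resolution, so one would like to use the modulus only at points that keep a fixed distance from each other.

For the short-time Fourier transform (STFT) with a single window, the obvious sampling sets fail. Alaifari and Wellershoff \cite{AW} found counterexamples on lattices for the Gaussian window, and Grohs and Liehr \cite{GL22} found them for arbitrary windows. Uniqueness was proved for square-root lattices \cite{GL25} and for certain unions of three perturbed lattices \cite{GLR}, but these sets contain arbitrarily close pairs of points. Lattices do work if several windows are measured together \cite{GLRmulti,SZ}.

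The single-window problem was solved by de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} for Gaussians multiplied by polynomials. Theirs is the only earlier proof that we know of. The purpose of this note is to give a simpler one.

\subsection{}
For $z=(x,\omega)\in\R^{2d}$, let $U_z$ be the unitary operator on $L^2(\R^d)$ given by $U_zw(t)=e^{2\pi i\omega\cdot t}w(t-x)$. The STFT of $f\in L^2(\R^d)$ with window $w$ is
\[
V_wf(z)=\langle f,U_zw\rangle=\int_{\R^d}f(t)\,\overline{w(t-x)}\,e^{-2\pi i\omega\cdot t}\,dt .
\]
A set is \emph{$\delta$-separated} if its distinct points are at Euclidean distance at least $\delta$. We prove the following.

\begin{theorem}[STFT-version]\label{thm:main}
For each $d\ge1$ there is a $10^{-5}\sqrt d$-separated set $\cS\subset\R^{2d}$ with the following property. Let $w(t)=e^{-\pi|t|^2}h(t)$, where $h\in\C[t_1,\dots,t_d]$ is nonzero. If $f,g\in L^2(\R^d)$ and
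\[
|V_wf(z)|=|V_wg(z)|\qquad\text{for all }z\in\cS,
\]
then $f=\sigma g$ almost everywhere for some $\sigma\in\C$ with $|\sigma|=1$.
\end{theorem}

In \cite[Theorem 1.1]{DGLT} the separation is $10^{-7}\sqrt d$ and the set depends on $h$. It is remarked there, without proof, that further work yields one set for all $h$. In our argument this needs no extra step, because the window is one of the parameters.

\subsection{}
The theorem of \cite{DGLT} is also stated for the polyanalytic Fock space $\mathcal F_h$, which consists of the functions
\[
F(\zeta)=e^{|\zeta|^2/2+i\pi x\cdot\omega}\,V_wf(x,\omega),\qquad \zeta=\sqrt\pi\,(x-i\omega)\in\C^d,
\]
with $f\in L^2(\R^d)$. The exponential factor has no zeros, and the change of variables multiplies distances by $\sqrt\pi$. Theorem~\ref{thm:main} is therefore equivalent to the next statement, for which the separation in \cite{DGLT} is $4\cdot10^{-7}\sqrt d$.

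\begin{theorem}[Polyanalytic-version]
For each $d\geq 1$ there is a $10^{-5}\sqrt{\pi d}$-separated subset of $\C^d$ such that, for every polynomial $h$, any two functions in $\mathcal F_h$ whose moduli agree on this set differ by a unimodular constant factor.
\end{theorem}

\subsection{}
We keep the overall plan of \cite{DGLT}. On an annulus of radius about $\sqrt n$, the function $u=|V_wf|^2-|V_wg|^2$ is exponentially close to a polynomial of degree about $n$. This polynomial depends on only $O(n^d)$ parameters, which is also the number of separated points that fit in the annulus. One looks for sampling points that control the polynomial with an exponential loss small enough to be absorbed by the approximation.

In \cite{DGLT} the points are found by combining Warren's bound on sign patterns, the Sauer--Shelah lemma, the relative Vapnik--Chervonenkis inequality and a multivariate Remez inequality, and then deleting close pairs from a random sample. The approximation comes from expansions in complex Hermite polynomials and estimates for the reproducing kernel of a polyanalytic Fock space. Three changes allow us to do without all of these.
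\begin{enumerate}
\item We pick one point from each of a family of mutually distant cells, so separation is automatic. A good choice exists because the trace of an orthogonal projection equals its rank (Lemma~\ref{lem:select}).
\item Each annulus is asked to control $u$ only at its center. For this, Lagrange interpolation along a single ray is enough (Proposition~\ref{prop:norming}). In Section~\ref{sec:proof} the centers run through a dense sequence.
\item We approximate $u$ by its own Taylor polynomial, and bound the error by Cauchy's estimate in one variable (Lemma~\ref{lem:taylor}).
\end{enumerate}

Lemma~\ref{lem:select} combines two known devices. Exchanging points between two independent samples is the symmetrization of Vapnik and Chervonenkis \cite{VC}, which Haussler and Welzl \cite{HW} used to construct $\varepsilon$-nets. Multiplying polynomials together and counting monomials is how R\'onyai, Babai and Ganapathy \cite{RBG} bound the number of zero patterns. The interpolation step is the standard elementary route to Remez-type inequalities on a line. We use no theorem from these works or from \cite{DGLT}. The only result we cite in the proof is the orthogonality relation for the STFT, in the classical last step from $u\equiv0$ to $f=\sigma g$.

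\section{Discrete norming inequality}\label{sec:norming}

This section concerns polynomials only. We call a family $(P_a)_{a\in\R^N}$ of real-valued functions on a set \emph{quartic} if, at each point $z$ of the set, $a\mapsto P_a(z)$ is a polynomial of degree at most $4$.

\begin{proposition}[Norming inequality at the center]\label{prop:norming}
Let $m\ge2$ and $\delta,\varepsilon>0$. Let $k,n,N$ be positive integers such that $k$ divides $n$ and $25N\le k^m$. Let $(P_a)_{a\in\R^N}$ be a quartic family of polynomials on $\R^m$ of degree less than $n$. Then there is a finite $\delta$-separated set $S\subset\{z\in\R^m:2k\delta\le|z|\le4k\delta\}$ such that, for every $a\in\R^N$,
\[
\max_{z\in S}|P_a(z)|\le\varepsilon\quad\Longrightarrow\quad|P_a(0)|\le44^n\varepsilon .
\]
\end{proposition}

The points of $S$ are supplied by the following lemma. The symbol $\E$ denotes the uniform average over a finite set.

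\begin{lemma}[One point from each cell]\label{lem:select}
Let $T$ be the disjoint union of nonempty finite sets $T_1,\dots,T_M$ of equal size, and let $(P_a)_{a\in\R^N}$ be a quartic family on $T$. If $M\ge25N$, then there are points $x_j\in T_j$ such that, for every $a\in\R^N$,
\[
\max_{1\le j\le M}|P_a(x_j)|\le1\quad\Longrightarrow\quad|P_a|\le9\ \text{ on at least half of }T .
\]
\end{lemma}

\begin{proof}
Put $v_a=9+P_a^2=|3+iP_a|^2$. For $x,y\in X:=T_1\times\dots\times T_M$, define
\[
K(x,y)=\sup_{a\in\R^N}\ \prod_{j=1}^M\frac{2v_a(y_j)}{v_a(x_j)+v_a(y_j)} .
\]
This is large when some $P_a$ is much bigger on the sample $y$ than on the sample $x$. We claim that
\begin{equation}\label{eq:mean}
\E_{x,y}\,K(x,y)\le D:=\binom{4M+N}{N}.
\end{equation}

Fix $x,y\in X$. For $I\subseteq\{1,\dots,M\}$, let $(x^I,y^I)$ be the pair obtained by exchanging $x_j$ and $y_j$ for all $j\in I$. Define a vector $Q_a\in\C^{2^M}$, with coordinates indexed by the sets $I$, by
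\[
Q_a(I)=\prod_{j=1}^M\bigl(3+iP_a(y^I_j)\bigr),\qquad\text{so that}\qquad
\|Q_a\|^2=\prod_{j=1}^M\bigl(v_a(x_j)+v_a(y_j)\bigr).
\]
The map $a\mapsto Q_a$ is a vector-valued polynomial of degree at most $4M$ in $N$ variables. It has at most $D$ coefficients, so all the vectors $Q_a$ lie in one subspace of dimension at most $D$. Let $\Pi$ be the orthogonal projection onto this subspace, and let $(e_I)$ be the standard basis. Then $|Q_a(I)|=|\langle Q_a,\Pi e_I\rangle|\le\|Q_a\|\,\|\Pi e_I\|$, and hence
\[
\E_I\,K(x^I,y^I)=\sum_I\sup_a\frac{|Q_a(I)|^2}{\|Q_a\|^2}\le\sum_I\|\Pi e_I\|^2=\operatorname{tr}\Pi\le D .
\]
For each $I$, the map $(x,y)\mapsto(x^I,y^I)$ is a bijection of $X^2$. Averaging over $(x,y)$ proves \eqref{eq:mean}.

By \eqref{eq:mean}, we can choose $x\in X$ with $\E_yK(x,y)\le D$. Suppose that for some $a$ we have $|P_a(x_j)|\le1$ for all $j$, while $|P_a|>9$ on more than half of $T$. Then $v_a(x_j)\le10$ for all $j$. Also $v_a\ge9$ on all of $T$, and $v_a\ge90$ on at least half of $T$. Since the logarithm is concave and the sets $T_j$ have equal size,
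\[
\log D\ge\E_y\log K(x,y)\ge M\,\E_{z\in T}\log\frac{2v_a(z)}{10+v_a(z)}
\ge\frac M2\Bigl(\log\frac{18}{19}+\log\frac95\Bigr)>\frac M4 .
\]
On the other hand, put $s=M/N\ge25$. The bound $\binom pq\le(ep/q)^q$ gives
\[
\log D\le M\,\frac{1+\log(1+4s)}{s}\le M\,\frac{1+\log101}{25}<\frac M4 ,
\]
because $(1+\log(1+4s))/s$ is decreasing. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norming}]
Replacing $P_a$ by $P_a/\varepsilon$, we may assume that $\varepsilon=1$. The cells will be short arithmetic progressions on rays from the origin.

Let $\Theta$ be a maximal $\frac1{2k}$-separated subset of the unit sphere of $\R^m$. The balls of radius $\frac1k$ centered on $\Theta$ cover the shell $1\le|z|\le1+\frac1{2k}$. Comparing volumes gives
\[
\#\Theta\cdot k^{-m}\ge\Bigl(1+\frac1{2k}\Bigr)^m-1\ge\frac1k .
\]
Split the integers $4n,\dots,8n-1$ into $2k$ consecutive blocks of length $2n/k$, and keep every second block. Call the retained blocks $B_1,\dots,B_k$. With $\tau=k\delta/(2n)$, the cells are the sets
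\[
\{\tau t\theta:t\in B_\ell\},\qquad\theta\in\Theta,\quad1\le\ell\le k .
\]
They have equal size and lie in the required annulus. Their number is $M=k\,\#\Theta\ge k^m\ge25N$.

Two cells on the same ray are at distance at least $\tau\cdot2n/k=\delta$. So are two cells on different rays, since for $r,r'\ge2k\delta$ and distinct $\theta,\theta'\in\Theta$,
\[
|r\theta-r'\theta'|^2=(r-r')^2+rr'|\theta-\theta'|^2\ge\delta^2 .
\]
Thus the points chosen from these cells by Lemma~\ref{lem:select} form a $\delta$-separated set $S$.

Suppose that $|P_a|\le1$ on $S$. Then $|P_a|\le9$ on at least half of the union of the cells. Each ray carries $2n$ points of this union, so on some ray the bound holds at $n$ points. That is, there are $\theta\in\Theta$ and integers $0<t_1<\dots<t_n<8n$ such that the polynomial $p(t)=P_a(\tau t\theta)$ satisfies $|p(t_i)|\le9$ for all $i$. Since $\deg p<n$ and $|t_i-t_j|\ge|i-j|$, Lagrange's formula gives
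\[
|p(0)|\le9\sum_{i=1}^n\prod_{j\ne i}\frac{t_j}{|t_i-t_j|}
\le9\sum_{i=1}^n\frac{(8n)^{n-1}}{(i-1)!\,(n-i)!}
=9\,\frac{(16n)^{n-1}}{(n-1)!}\le(16e)^n\le44^n .
\]
As $p(0)=P_a(0)$, this completes the proof.
\end{proof}

\section{Tail bounds on the Taylor series}\label{sec:tails}

Let $\cH_n$ be the space of functions $e^{-\pi|t|^2}h(t)$ on $\R^d$, where $h$ is a complex polynomial of degree at most $n$. Its complex dimension is $\binom{n+d}d$. For $f,g\in L^2(\R^d)$ and $w\in\bigcup_n\cH_n$, put
\[
u_{f,g,w}=|V_wf|^2-|V_wg|^2 .
\]
This is a smooth real-valued function on $\R^{2d}$, because $w$ is a Schwartz function. Let $P^{n}_{f,g,w}$ be the sum of the terms of degree less than $n$ in its Taylor series at the origin. We write $C_w$ for constants that depend only on $w$.

\begin{lemma}\label{lem:taylor}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The polynomials $P^n_{f,g,w}$ with $f,g\in L^2(\R^d)$ and $w\in\cH_n$ all belong to one quartic family $(P_a)_{a\in\R^N}$ with $N\le6\binom{2n+d}d$.
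\item[(b)] If $\|f\|_2,\|g\|_2\le1$ and $|z|\le\sqrt n/8$, then
\[
|u_{f,g,w}(z)-P^n_{f,g,w}(z)|\le C_w\Bigl(\frac{7|z|}{\sqrt n}\Bigr)^n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiation under the integral sign gives
\[
\partial_x^\alpha\partial_\omega^\beta V_wf(0)=\bigl\langle f,\,(2\pi it)^\beta(-\partial)^\alpha w\bigr\rangle .
\]
If $w\in\cH_n$ and $|\alpha|+|\beta|<n$, the second entry lies in $\cH_{2n}$. By the product rule, $P^n_{f,g,w}$ is therefore unchanged when $f$ and $g$ are replaced by their orthogonal projections onto $\cH_{2n}$. So we may take as parameter the real coordinates $a$ of $(f,g,w)\in\cH_{2n}\times\cH_{2n}\times\cH_n$. The displayed derivatives are real-bilinear in $(f,w)$, and hence the coefficients of $P^n_{f,g,w}$ are polynomials of degree at most $4$ in $a$.

(b) Fix a unit vector $\theta=(x,\omega)\in\R^{2d}$ with $z=|z|\theta$. Write $w(t)=e^{-\pi|t|^2}h(t)$, and let $h^*$ be the polynomial whose coefficients are conjugate to those of $h$. For $\lambda\in\C$, put
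\[
\kappa_\lambda(t)=h^*(t-\lambda x)\exp\bigl(-\pi(t-\lambda x)\cdot(t-\lambda x)-2\pi i\lambda\,\omega\cdot t\bigr),
\]
where the dot product is bilinear. With $\lambda=r+is$ and $t'=t-rx-s\omega$, completing the square gives
\[
|\kappa_\lambda(t)|=\bigl|h^*\bigl(t'+s(\omega-ix)\bigr)\bigr|\,e^{-\pi|t'|^2}\,e^{\pi s^2+2\pi rs\,x\cdot\omega}.
\]
Thus $F(\lambda)=\int f(t)\kappa_\lambda(t)\,dt$ is entire, and it equals $V_wf(\lambda\theta)$ for real $\lambda$. By Cauchy--Schwarz,
\[
|F(\lambda)|\le C_w(1+|s|)^{\deg h}\,e^{\pi s^2+2\pi rs\,x\cdot\omega}.
\]
Define $G$ from $g$ in the same way. The entire function
\[
H(\lambda)=F(\lambda)\overline{F(\bar\lambda)}-G(\lambda)\overline{G(\bar\lambda)}=\sum_{j\ge0}c_j\lambda^j
\]
equals $u_{f,g,w}(\lambda\theta)$ for real $\lambda$, so $\sum_{j<n}c_j\lambda^j=P^n_{f,g,w}(\lambda\theta)$. In each product the exponents $\pm2\pi rs\,x\cdot\omega$ cancel. As $2\pi<7$, we obtain $|H(\lambda)|\le C_we^{7|\lambda|^2}$.

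Cauchy's estimate on the circle $|\lambda|=\sqrt n/4$ now gives $|c_j|\le C_we^{7n/16}(4/\sqrt n)^j$. Since $4|z|/\sqrt n\le\frac12$,
\[
|u_{f,g,w}(z)-P^n_{f,g,w}(z)|\le\sum_{j\ge n}|c_j|\,|z|^j\le2C_w\Bigl(\frac{4e^{7/16}|z|}{\sqrt n}\Bigr)^n .
\]
It remains to note that $4e^{7/16}<7$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first construct, in each of a sequence of annuli, a finite set whose samples control $u_{f,g,w}(0)$. The set $\cS$ is a union of translates of these sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{One annulus.} Put $\delta=10^{-5}\sqrt d$. Let $k$ be a positive multiple of $900$, and put $n=dk^2/900$. Then $k$ divides $n$. Also $n\ge900d$, so $e(2n+d)\le6n$, and the family in Lemma~\ref{lem:taylor}(a) satisfies
\[
25N\le150\binom{2n+d}d\le150\Bigl(\frac{6n}d\Bigr)^d=150\Bigl(\frac{k^2}{150}\Bigr)^d\le k^{2d}.
\]
Apply Proposition~\ref{prop:norming} to this family with $m=2d$ and $\varepsilon=100^{-n}$. We obtain a finite $\delta$-separated set $S_k$, depending only on $k$ and $d$, whose points satisfy
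\[
2k\delta\le|z|\le4k\delta=0.0012\sqrt n .
\]

Suppose that $\|f\|_2,\|g\|_2\le1$ and that $u_{f,g,w}$ vanishes on $S_k$. By Lemma~\ref{lem:taylor}(b), we have $|P^n_{f,g,w}|\le C_w(0.0084)^n$ on $S_k$. Once $k$ exceeds a threshold $k_0(w)$ that depends only on $w$, this bound is at most $100^{-n}$, and moreover $w\in\cH_n$. Proposition~\ref{prop:norming} then yields
\begin{equation}\label{eq:center}
|u_{f,g,w}(0)|=|P^n_{f,g,w}(0)|\le(0.44)^n\le2^{-k}.
\end{equation}

\emph{The set $\cS$.} Fix a dense sequence $(z_j)_{j\ge1}$ in $\R^{2d}$. Choose multiples $k_1<k_2<\cdots$ of $900$ so that each set $z_j+S_{k_j}$ is at distance at least $\delta$ from the preceding ones. This is possible because the preceding sets are finite, and $|z|\geq 2k\delta$ on $S_k$. The set
\[
\cS=\bigcup_{j\ge1}\,(z_j+S_{k_j})
\]
is $\delta$-separated and does not depend on the window.

Let $w,f,g$ be as in the theorem, so that $u=u_{f,g,w}$ vanishes on $\cS$. After multiplying $f$ and $g$ by the same positive constant, we may assume that $\|f\|_2,\|g\|_2\le1$. Put $f_j=U_{z_j}^{-1}f$ and $g_j=U_{z_j}^{-1}g$, which have the same norms as $f$ and $g$. Since $U_{z_j}U_z$ is a unimodular multiple of $U_{z_j+z}$, we have
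\[
u_{f_j,g_j,w}(z)=u(z_j+z).
\]
This function vanishes on $S_{k_j}$, so \eqref{eq:center} gives $|u(z_j)|\le2^{-k_j}$ for all large $j$. Every point of $\R^{2d}$ is the limit of a subsequence of $(z_j)$, and $u$ is continuous. Hence $u\equiv0$.

\emph{Recovery from the full modulus.} The remaining step is classical (see, for example, \cite{GKR}), and we recall it for completeness. The orthogonality relation \cite[Theorem 3.2.1]{Gro} states that $\langle V_wf,V_{w'}f'\rangle=\langle f,f'\rangle\overline{\langle w,w'\rangle}$ for all $f,f',w,w'\in L^2(\R^d)$. Taking $f'=U_{(y,\eta)}f$ and $w'=U_{(y,\eta)}w$ gives
\[
\int_{\R^{2d}}|V_wf(x,\omega)|^2e^{2\pi i(y\cdot\omega-\eta\cdot x)}\,dx\,d\omega=V_ff(y,\eta)\,\overline{V_ww(y,\eta)} .
\]
The same holds for $g$, so $u\equiv0$ implies that $V_ff=V_gg$ wherever $V_ww\ne0$. Now $V_ww(0)=\|w\|_2^2\neq0$, and $V_ww$ is analytic on every line through the origin, by the proof of Lemma~\ref{lem:taylor}(b). It is therefore nonzero on a dense set, and by continuity $V_ff=V_gg$ everywhere. Uniqueness for the Fourier transform gives $f(t)\overline{f(t-y)}=g(t)\overline{g(t-y)}$ for every $y$ and almost every $t$. Thus $f\otimes\bar f=g\otimes\bar g$ almost everywhere, which means that $f=\sigma g$ with $|\sigma|=1$.
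\end{proof}

\section*{Usage of Large Language Models}

This note, including its proofs, was written by a large language model. Unlike the proof in \cite{DGLT}, the argument has not been checked in a proof assistant.

\end{document}
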